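\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\sstar}{\Sigma^\star}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\normf}[1]{\|#1\|_{\mathrm F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\poly}{poly}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{\beta}}
\newcommand{\De}{\boldsymbol{\Delta}}
\newcommand{\La}{\boldsymbol{\Lambda}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\W}{\mathbf{W}}
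\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\mN}{\mathbf{N}}
\newcommand{\mO}{\mathbf{O}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\emp}{\mathsf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Gramian Certificates and Near-Optimal Approximate Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
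\maketitle

\begin{abstract}
Let $E_k$ be the least squared $\ell^2$ error with which a $k$-state weighted automaton can approximate a given one. Balle, Panangaden and Precup bounded $E_k$ by a tail sum of squared Hankel singular values, a quantity that can exceed $E_k$ by an arbitrary factor. Over every finite alphabet we obtain: (i) an exact formula for $E_k$, from which their bound follows; (ii) a polynomial-time algorithm that uses $r\ge k$ states and has squared error at most $(1+\epsilon)\frac{r+1}{r+1-k}E_k$; and (iii) an algorithm that uses $k$ states, has squared error at most $(1+\epsilon)E_k$, and runs in polynomial time for fixed $k$ and $\epsilon$. The running time in (iii) cannot be made polynomial in $1/\epsilon$ unless $\mathrm P=\mathrm{NP}$. Under the Small-Set Expansion Hypothesis it cannot be made polynomial in $k$, for any constant approximation factor.
\end{abstract}

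\section{Introduction}

A weighted finite automaton (WFA) can often be replaced by a much smaller one if a small error is tolerated. \citet{BPP} posed this \emph{approximate minimization} problem for the $\ell^2$ norm. Given a WFA computing $f$ and a number of states $k$, it asks for a function attaining
\[
E_k(f)=\inf_{\rank(g)\le k}\norm{f-g}_2^2 .
\]
Their main theorem states that truncating a canonical form, the singular value automaton (SVA), gives a function $\hat f$ with
\begin{equation}\label{eq:tail}
\norm{f-\hat f}_2^2\le\sum_{i>k}\sigma_i^2 ,
\end{equation}
where $\sigma_1\ge\sigma_2\ge\cdots$ are the Hankel singular values of $f$. They left open the construction of a best approximation. Later work solved the analogous problem for the spectral norm over one letter \citep{BLPPR,LBPR}, which gives $E_k(f)\le\sigma_{k+1}^2$ in that case.

Neither bound compares the output with the best automaton. Indeed, SVA truncation can lose essentially all of $f$ even when a single state approximates $f$ arbitrarily well (Proposition~\ref{prop:bad}). This paper determines $E_k(f)$ and gives algorithms whose error is bounded in terms of it. We prove the following.
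\begin{itemize}
\item An exact formula for $E_k(f)$, as the least cost of a solution to a Lyapunov inequality with an inertia constraint. Both bounds above come from particular solutions (Theorem~\ref{thm:exact}).
\item A polynomial-time algorithm whose squared error with $r$ states is, up to a factor $1+\epsilon$, at most $\frac{r+1}{r+1-k}E_k(f)$ for every $k\le r$ and at most $\sum_{i>r}\sigma_i^2$. Thus $O(k/\epsilon)$ states suffice to reach $(1+\epsilon)E_k(f)$ (Theorem~\ref{thm:sdp}).
\item An algorithm that reaches $(1+\epsilon)E_k(f)$ with $k$ states, in time $(1/\epsilon)^{O(k^2/\epsilon^2)}$ times a fixed polynomial in the input size (Theorem~\ref{thm:scheme}).
\item Hardness results showing, under standard hypotheses, that this running time cannot be made polynomial in either $1/\epsilon$ or $k$ (Theorems~\ref{thm:np} and~\ref{thm:sse}).
\end{itemize}

The only assumption on $f$ is square-summability. As far as we know, the algorithmic guarantees are new even over one letter, where the problem is $H_2$-optimal model reduction. The closest earlier result is due to \citet{CC}, who obtain the factor $\frac{r+1}{r+1-k}$ for the bond dimension of a finite matrix product state. We compare the two settings in Section~\ref{sec:related}.

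Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:exact} proves the exact formula, and Section~\ref{sec:compute} makes its proof effective. The two algorithms are derived in Section~\ref{sec:algs} and the hardness results in Section~\ref{sec:hard}. Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss earlier work and open questions.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Linear Algebra and Complex Analysis}

For a matrix, $\norm{\cdot}$ is the operator norm and $\normf{\cdot}$ is the Frobenius norm. Symmetric matrices are compared in the Loewner order. Running times count bit operations, on inputs with entries in $\Rat$. Solving linear systems over $\Rat$ and diagonalizing symmetric matrices by congruence both take polynomial time. We use two further standard results.

\emph{Convex optimization} \citep{GLS}. Suppose a set defined by linear matrix inequalities over $\Rat$ contains a known ball of radius $2^{-b}$ and lies in the ball of radius $2^b$ about the origin. Then one can compute a point of the set at which a given linear or convex quadratic function is within $2^{-b}$ of its minimum. The time is polynomial in $b$ and the size of the data.

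\emph{The Earle--Hamilton theorem} \citep{EH}. A holomorphic map from the open unit ball of a finite-dimensional complex normed space into a concentric ball of smaller radius is a strict contraction in the Carath\'eodory metric. Hence it has a unique fixed point, its iterates converge to that point, and its derivative there has spectral radius less than $1$. If the map depends holomorphically on a parameter, so does the fixed point, by Vitali's theorem.

\subsection{Weighted Automata and Gramians}

Let $\Sigma$ be a finite alphabet and $\emp$ the empty string, with indicator function $1_\emp$. A WFA $A=\langle\al,\be,\{\A_a\}\rangle$ with $n$ states has $\al,\be\in\R^n$ and $\A_a\in\R^{n\times n}$. It computes $f(x)=\al^\top\A_x\be$, where $\A_x=\A_{x_1}\cdots\A_{x_t}$. The \emph{residuals} of $f$ are the functions $(L_xf)(y)=f(xy)$, that is, the rows of the Hankel matrix $\mH_f$. The dimension $\rank(f)$ of their span is the least number of states needed to compute $f$.

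Exact minimization takes polynomial time, so we assume throughout that $A$ is minimal, that $f\in\ell^2(\sstar)$, and that $1\le k<n$. We write $|A|$ for the bit length of $A$. By \citet[Sections 4 and 5]{BPP}, the Gramians
\[
\G=\sum_x\A_x\be\be^\top\A_x^\top,\qquad \G_p=\sum_x\A_x^\top\al\al^\top\A_x
\]
exist and are positive definite, and $\G_p\G$ has eigenvalues $\sigma_1^2,\dots,\sigma_n^2$. An SVA is a minimal WFA for $f$ with $\G=\G_p=\D=\diag(\sigma_1,\dots,\sigma_n)$. Its truncation keeps the first few states.

Define $\Psi(\X)=\sum_a\A_a\X\A_a^\top$, so that $\G=\be\be^\top+\Psi(\G)$. The matrix $\Psi^t(\G)$ is a tail of the series for $\G$ and tends to zero. Since $\G>0$, we get $\Psi^t(\X)\to0$ for every symmetric $\X$. Thus $\Q-\Psi(\Q)=\Y$ has a unique symmetric solution for each symmetric $\Y$, and it satisfies
\begin{equation}\label{eq:green}
\Q=\sum_x\A_x\Y\A_x^\top,\qquad \al^\top\Q\al=\Tr(\G_p\Y).
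\end{equation}
We write $\mR$ for the solution with $\Y=\I$. The matrices $\G$, $\G_p$ and $\mR$ can be computed exactly in polynomial time.

\section{An Exact Formula for the Error}\label{sec:exact}

\subsection{Certificates}

\begin{definition}
A symmetric matrix $\Q$ is \emph{superharmonic} if $\Q\ge\Psi(\Q)$. It is a \emph{$k$-certificate} if, in addition, $\G-\Q$ has at most $k$ positive eigenvalues. Its \emph{cost} is $\al^\top\Q\al$.
\end{definition}

Superharmonic matrices form a convex cone, and they are positive semi-definite by \eqref{eq:green}. Our first main result is the following.

\begin{theorem}\label{thm:exact}
We have
\[
E_k(f)=\min\{\al^\top\Q\al:\ \Q\text{ is a $k$-certificate}\}.
\]
The minimum is attained by a certificate $\Q^\star$ with $\G-\Q^\star\ge0$ and $\rank(\G-\Q^\star)\le k$.
\end{theorem}

The proof occupies the next two subsections. The important point is that $\G-\Q$ may have negative eigenvalues. Consequently \emph{every} superharmonic $\Q$ gives a bound: if the $(k+1)$th smallest eigenvalue $\theta_k(\Q)$ of $\G^{-1}\Q$ is positive, then $\Q/\theta_k(\Q)$ is a $k$-certificate, and
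\begin{equation}\label{eq:scale}
E_k(f)\le \al^\top\Q\al/\theta_k(\Q).
\end{equation}
The known bounds on $E_k(f)$ are special cases.

\begin{corollary}\label{cor:known}
Let $A$ be an SVA, and let $\Q$ be given by \eqref{eq:green} with $\Y=\diag(0,\dots,0,\sigma_{k+1},\dots,\sigma_n)$. Then $\theta_k(\Q)\ge1$ and $E_k(f)\le\theta_k(\Q)^{-1}\sum_{i>k}\sigma_i^2$. If $|\Sigma|=1$, then also $E_k(f)\le\sigma_{k+1}^2$.
\end{corollary}
\begin{proof}
The first claim follows from $\Q\ge\Y$, \eqref{eq:green} and \eqref{eq:scale}. For one letter we have $\D=\al\al^\top+\A_a^\top\D\A_a$. This gives $\al^\top\D^{-1}\al\le1$ and $\norm{\D^{1/2}\A_a\D^{-1/2}}\le1$, whence $\A_a\D^{-1}\A_a^\top\le\D^{-1}$. So $\sigma_{k+1}^2\D^{-1}$ is a $k$-certificate of cost at most $\sigma_{k+1}^2$.
\end{proof}

\subsection{From Automata to Certificates}

\begin{lemma}\label{lem:prefix}
Let $g\in\ell^2$ have finite rank, and let $\Pi$ be the orthogonal projection onto the orthogonal complement of the span of its residuals. For every $h\in\ell^2$ and every prefix-free set $X\subseteq\sstar$,
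\[
\norm{\Pi h}_2^2\ge\sum_{x\in X}\norm{\Pi L_xh}_2^2 .
\]
\end{lemma}
\begin{proof}
Let $h'=h-\Pi h$. Each $L_xh'$ lies in the span of the residuals of $g$, and the sets $x\sstar$ for $x\in X$ are disjoint. Hence $\norm{h-h'}_2^2\ge\sum_{x\in X}\norm{L_xh-L_xh'}_2^2\ge\sum_{x\in X}\norm{\Pi L_xh}_2^2$.
\end{proof}

\begin{lemma}\label{lem:lower}
There is a superharmonic $\Q^\star\le\G$ with $\rank(\G-\Q^\star)\le k$ and cost at most $E_k(f)$.
\end{lemma}
\begin{proof}
For $\vv\in\R^n$ let $f_\vv(x)=\vv^\top\A_x\be$. Then $\norm{f_\vv}_2^2=\vv^\top\G\vv$ and $L_af_\vv=f_{\A_a^\top\vv}$. Given $g\in\ell^2$ of rank at most $k$, define $\Q$ by $\vv^\top\Q\vv=\norm{\Pi f_\vv}_2^2$. Lemma~\ref{lem:prefix} with $X=\Sigma$ shows that $\Q$ is superharmonic. The quadratic form of $\G-\Q$ is $\norm{f_\vv-\Pi f_\vv}_2^2$, which is non-negative and has rank at most $k$. The cost is $\norm{\Pi f}_2^2\le\norm{f-g}_2^2$. Superharmonic matrices $\Q\le\G$ with $\rank(\G-\Q)\le k$ form a compact set, so we may take $\Q^\star$ of least cost among them.
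\end{proof}

We record a consequence that lets us turn additive errors into relative ones. Put $\Y=\Q^\star-\Psi(\Q^\star)$. Then $\Q^\star\le\norm{\Y}\mR$, and $\norm{\Q^\star}\ge\lambda_{\min}(\G)$ because $\G-\Q^\star$ is singular. By \eqref{eq:green},
\begin{equation}\label{eq:floor}
E_k(f)\ge\Tr(\G_p\Y)\ge\lambda_{\min}(\G_p)\lambda_{\min}(\G)/\norm{\mR}\ge2^{-\poly(|A|)} .
\end{equation}

\subsection{From Certificates to Automata}\label{sec:construct}

The converse is the heart of the matter. We eliminate the negative part of $\G-\Q$ by solving a fixed-point equation, in the manner of invariant subspace theorems for indefinite inner products (see Section~\ref{sec:related}).

\begin{proposition}\label{prop:upper}
If $\Q$ is a $k$-certificate with $\Q-\Psi(\Q)>0$, then some WFA with $k$ states computes a function $\hat f$ with $\norm{f-\hat f}_2^2\le\al^\top\Q\al$.
\end{proposition}
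\begin{proof}
Write $\G-\Q=\C_+^\top\C_+-\C_-^\top\C_-$ with $\C_+\in\R^{k\times n}$ and $\C_-\in\R^{n\times n}$. Let $\X_+$ be the vertical stack of $\be^\top$ and the matrices $\C_+\A_a^\top$ for $a\in\Sigma$. Let $\X_-$ be the vertical stack of the matrices $\C_-\A_a^\top$. Set
\[
\M=\begin{bmatrix}\X_+\\ \C_-\end{bmatrix},\qquad
\mN=\begin{bmatrix}\C_+\\ \X_-\end{bmatrix},\qquad
\U=\mN(\M^\top\M)^{-1}\M^\top=\begin{bmatrix}\U_{11}&\U_{12}\\ \U_{21}&\U_{22}\end{bmatrix},
\]
where the block rows of $\U$ match those of $\mN$ and its block columns match the block rows of $\M$. We have
\begin{equation}\label{eq:MN}
\M^\top\M-\mN^\top\mN=\be\be^\top+\Psi(\G-\Q)-(\G-\Q)=\Q-\Psi(\Q)>0 .
\end{equation}
So $\U$ is well defined, $\U\M=\mN$, and $\norm{\U}\le\rho$ for some $0<\rho<1$.

For a complex $k\times n$ matrix $\K$ with $\norm{\K}\le1$, let $\tilde\K$ be $\diag(\K,\dots,\K)$, with $|\Sigma|$ blocks, preceded by one row of zeros. Define
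\begin{equation}\label{eq:T}
\Z=\Z(\K)=\U_{11}(\I-\tilde\K\U_{21})^{-1},\qquad T(\K)=\U_{12}+\Z\tilde\K\U_{22}.
\end{equation}
These definitions say exactly that
\begin{equation}\label{eq:key}
[\,\I\;\;\Z\tilde\K\,]\,\U=[\,\Z\;\;T(\K)\,].
\end{equation}
Multiplying each side by its adjoint gives $\Z\Z^*+T(\K)T(\K)^*\le\rho^2(\I+\Z\tilde\K\tilde\K^*\Z^*)$, and therefore
\begin{equation}\label{eq:contr}
\Z(\I-\tilde\K\tilde\K^*)\Z^*+T(\K)T(\K)^*\le\rho^2\I .
\end{equation}
In particular $\norm{T(\K)}\le\rho$. By Brouwer's theorem, $T$ has a real fixed point $\K$.

At this fixed point, split $\Z$ into a first column $\hat\be$ and $k\times k$ blocks $\hat\A_a$, and put $\hat\al=\C_+\al$. Let $\hat f$ be the function computed by $\langle\hat\al,\hat\be,\{\hat\A_a\}\rangle$. With $\De=\I-\K\K^\top>0$, inequality \eqref{eq:contr} gives
\begin{equation}\label{eq:stable}
\hat\be\hat\be^\top+\sum_a\hat\A_a\De\hat\A_a^\top\le\rho^2\I-\K\K^\top\le\rho^2\De .
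\end{equation}
Iterating this inequality shows that $\sum_x\hat\A_x\hat\be\hat\be^\top\hat\A_x^\top\le\De$. Hence $\norm{\hat f}_2^2\le\hat\al^\top\De\hat\al$.

Next, multiply \eqref{eq:key} on the right by $\M$ to obtain $\C_++\Z\tilde\K\X_-=\Z\X_++\K\C_-$. Thus $\C=\C_+-\K\C_-$ satisfies
\[
\C=\Z(\X_+-\tilde\K\X_-)=\hat\be\be^\top+\sum_a\hat\A_a\C\A_a^\top .
\]
Iterate this identity. The remainder $\sum_{|x|=t}\hat\A_x\C\A_x^\top$ tends to zero by \eqref{eq:stable}, the Cauchy--Schwarz inequality and $\Psi^t(\I)\to0$. So $\C=\sum_x\hat\A_x\hat\be\be^\top\A_x^\top$, and $\langle\hat f,f\rangle=\hat\al^\top\C\al$. Writing $\vp=\C_+\al$ and $\vq=\C_-\al$, we conclude that
\begin{align*}
\norm{f-\hat f}_2^2
&\le\al^\top\G\al-2\vp^\top(\vp-\K\vq)+\vp^\top(\I-\K\K^\top)\vp\\
&=\al^\top\G\al-\norm{\vp}_2^2+\norm{\vq}_2^2-\norm{\vq-\K^\top\vp}_2^2
\;\le\;\al^\top\Q\al .\qedhere
\end{align*}
\end{proof}

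\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $\Q$ is a $k$-certificate and $t>0$, then $\Q+t\mR$ satisfies the hypothesis of Proposition~\ref{prop:upper}. Letting $t\to0$ gives $E_k(f)\le\al^\top\Q\al$. Lemma~\ref{lem:lower} supplies a certificate attaining equality.
\end{proof}

\section{Computing the Automaton of a Certificate}\label{sec:compute}

\begin{theorem}\label{thm:round}
Given $A$, a $k$-certificate $\Q$ and $\eta>0$, all over $\Rat$, one can compute in polynomial time a $k$-state WFA over $\Rat$ whose function satisfies $\norm{f-\hat f}_2^2\le\al^\top\Q\al+\eta$.
\end{theorem}

Simply iterating $T$ is not enough, since $1-\rho$ can be exponentially small. Instead we follow the fixed point of $(t/\rho)T$ from $t=0$ to $t=\rho$ by analytic continuation. Write $\rho=1-\delta$. The resolvent identity shows that $\Z(\cdot)$ and $T/\rho$ are $\delta^{-2}$-Lipschitz on the unit ball.

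\begin{lemma}\label{lem:fixed}
Suppose $\U$ has entries in $\Rat$ and $\norm{\U}\le\rho=1-\delta$, where $\delta=(3/4)^J$ and $J\ge1$ is an integer. The map $T$ of \eqref{eq:T} has a unique fixed point in the unit ball. It can be approximated within $2^{-b}$ in time polynomial in $J$, $b$ and the bit length of $\U$.
\end{lemma}
\begin{proof}
Uniqueness follows from \eqref{eq:contr} and the Earle--Hamilton theorem. Put $d_j=(3/4)^j$ and $t_j=1-d_j$, so that $t_{j+1}=t_j+d_j/4$ and $t_J=\rho$. Starting from $\K_0=0$, we compute real matrices $\K_j$ in the open unit ball whose residuals
\[
\mE_j=\K_j-(t_j/\rho)T(\K_j)\qquad\text{satisfy}\qquad\norm{\mE_j}\le d_j/8 .
\]
Given $\K_j$ with $j<J$, consider
\[
F(z,\K)=\frac{t_j+zd_j/4}{\rho}\,T(\K)+(1-z)\mE_j\qquad(z\in\mathbb C,\ |z|<2).
\]
Its norm is at most $t_j+d_j/2+3d_j/8<1$. So $F(z,\cdot)$ has a unique fixed point $\K(z)$, which is holomorphic in $z$ and has norm less than $1$. By construction $\K(0)=\K_j$, and $\K(1)$ is the fixed point of $(t_{j+1}/\rho)T$. In particular $\norm{\K(1)}\le\rho$.

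By Cauchy's estimates, the $i$th Taylor coefficient of $\K(z)$ has norm at most $2^{-i}$. Summing $O(J+b)$ terms at $z=1$ and rounding each entry to $O(J+b+\log n)$ binary places gives a matrix $\K_{j+1}$ within $\min\{2^{-b},\delta^3/16\}$ of $\K(1)$. The Lipschitz bound yields $\norm{\mE_{j+1}}\le\delta/8\le d_{j+1}/8$. The last matrix $\K_J$ is the desired output.

It remains to compute the Taylor coefficients exactly. Let $\mathcal D$ be the derivative of $F(0,\cdot)$ at $\K_j$. Its spectral radius is less than $1$, so $\X=\K(z)-\K_j$ solves
\[
\X=\Gamma(z,\X):=(\mathrm{id}-\mathcal D)^{-1}\bigl(F(z,\K_j+\X)-\K_j-\mathcal D\X\bigr).
\]
Every monomial of the power series $\Gamma$ either contains $z$ or has degree at least two in the entries of $\X$. Hence each iteration of $\X\leftarrow\Gamma(z,\X)$ on truncated series determines one more coefficient. An iteration needs a bounded number of products and inversions of matrices of truncated series.

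To bound the denominators, expand the inverse in \eqref{eq:T} as a geometric series about $\K_j$. This gives an integer $q$ of polynomial bit length such that the coefficients of $\Gamma$ of total degree $i$ lie in $q^{-i}\mathbb Z$. Substitute $z=q^3z'$ and $\X=q^2\X'$. In the equation for $\X'$, a monomial of degrees $(i_1,i_2)$ in $(z,\X)$ is multiplied by $q^{3i_1+2i_2-2}$. The exponent is at least $i_1+i_2$, so the new equation has integer coefficients. Therefore the $i$th Taylor coefficient of $\X$ has entries in $q^{-3i}\mathbb Z$. Its norm is at most $1$, so it has polynomial bit length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Replace $\Q$ by $\Q+t\mR$, with $t>0$ small enough to add at most $\eta/3$ to the cost. Diagonalize $\G-\Q$ by congruence over $\Rat$. Replace the absolute values of the non-zero diagonal entries by nearby squares in $\Rat$, keeping their signs. With polynomially many bits, this gives a $k$-certificate with $\Q-\Psi(\Q)\ge(t/2)\I$, whose matrices $\C_\pm$ have entries in $\Rat$, at a further cost of at most $\eta/3$. By \eqref{eq:MN}, $\norm{\U}^2\le1-t/(2\normf{\M}^2)$, so Lemma~\ref{lem:fixed} applies with polynomial $J$.

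Compute $\K'$ within $\zeta\le\delta^4/2$ of the fixed point $\K$. Output the automaton defined by $\hat\al$ and $\Z'=\Z(\K')$, and call its function $\hat f'$. To compare it with $\hat f$, change basis in both automata so that $\De$ becomes $\I$. Since $\delta\I\le\De\le\I$, the norm of $\hat\al$ does not increase. In the new basis $\norm{\Z}\le1-\delta$ by \eqref{eq:stable}, and $\norm{\Z-\Z'}\le\delta^{-5/2}\zeta\le\delta/2$.

Let $\mS$ be the matrix with columns $\hat\A_x\hat\be$, $x\in\sstar$, and define $\mS'$ likewise. Both have norm at most $1$. Moreover $\mS=\Z\diag(1,\mS,\dots,\mS)$, and similarly for $\mS'$. Subtracting gives
\[
\norm{\mS-\mS'}\le\norm{\Z-\Z'}+(1-\delta/2)\norm{\mS-\mS'} .
\]
Thus $\norm{\hat f-\hat f'}_2\le2\delta^{-4}\zeta\norm{\hat\al}_2$. Polynomially many bits in $\zeta$ make the change in squared error at most $\eta/3$.
\end{proof}

\section{Application: Near-Optimal Approximate Minimization}\label{sec:algs}

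Approximate minimization has now been reduced to finding a cheap certificate. We give two ways to do this, and then compare them with SVA truncation.

\subsection{A Semi-Definite Relaxation}

Replacing the rank constraint in Theorem~\ref{thm:exact} by a trace constraint gives the program
\begin{equation}\label{eq:sdp}
\text{minimize }\ \al^\top\Q\al\qquad\text{subject to}\qquad\Psi(\Q)\le\Q\le\G,\quad\Tr(\I-\G^{-1}\Q)\le k .
\end{equation}
Algorithm~\ref{alg:main} turns its solution into a certificate by rescaling.

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{\FuncSty{CertifiedReduction}}\label{alg:main}
\KwIn{A minimal WFA $A$ with $n$ states, and an integer $1\le r<n$}
\KwOut{A WFA with $r$ states}
For $k=1,\dots,r$, solve \eqref{eq:sdp} and multiply the solution by $\frac{r+1}{r+1-k}$\;
Add to these candidates the $r$-certificate of cost $\sum_{i>r}\sigma_i^2$\;
Apply Theorem~\ref{thm:round} to the cheapest candidate and return the result\;
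\end{algorithm}

\begin{theorem}\label{thm:sdp}
For $0<\epsilon\le1$, Algorithm~\ref{alg:main} can be implemented in time polynomial in $|A|$ and $\log(1/\epsilon)$ so that its output satisfies
\[
\norm{f-\hat f}_2^2\le(1+\epsilon)\min\left\{\min_{1\le k\le r}\frac{r+1}{r+1-k}\,E_k(f),\ \sum_{i>r}\sigma_i^2\right\}.
\]
\end{theorem}
\begin{proof}
The eigenvalues of $\I-\G^{-1}\Q^\star$ lie in $[0,1]$, and at most $k$ of them are non-zero. So $\Q^\star$ is feasible, and the value of \eqref{eq:sdp} is at most $E_k(f)$. For any feasible $\Q$, the eigenvalues of $\I-\G^{-1}\Q$ are non-negative and sum to at most $k$. The $(r+1)$th largest is therefore at most $k/(r+1)$. This means $\theta_r(\Q)\ge\frac{r+1-k}{r+1}$, so the candidates in the first step are $r$-certificates.

For the second step, let $\W\in\R^{n\times(n-r)}$ have full rank and put $\Y=\G\W(\W^\top\G\W)^{-1}\W^\top\G$. Then $\Y\ge0$ and $\G-\Y$ has rank $r$, so \eqref{eq:green} gives an $r$-certificate. Its cost is $\sum_{i>r}\sigma_i^2$ when the columns of $\W$ are eigenvectors for the $n-r$ smallest eigenvalues of the symmetric definite pencil $(\G\G_p\G,\G)$. An approximate eigendecomposition gives a matrix $\W$ over $\Rat$ with nearly this cost.

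Finally, the feasible set of \eqref{eq:sdp} is bounded. It contains a ball of radius $2^{-\poly(|A|)}$ about $(1-\frac1{2n})\G+t\mR$, for a suitable $t>0$ with $t\mR\le\G/(4n)$. So every step can be performed to additive accuracy $\epsilon2^{-\poly(|A|)}$ in the stated time. This suffices by \eqref{eq:floor}.
\end{proof}

With $r=k$ the ratio $\frac{r+1}{r+1-k}$ is $k+1$. With $r=2k$ it is less than $2$, and with $r=\lceil k+k/\epsilon\rceil$ it is less than $1+\epsilon$. It does not depend on $n$, on the alphabet, or on how fast $f$ decays.

The ratio is exactly the worst-case gap between $E_r(f)$ and the value of \eqref{eq:sdp}. To see this, take $n=r+1$ and letters $a_1,\dots,a_n$. Let $\A_{a_i}=\kappa\ve_i\ve_{i+1}^\top$ with indices modulo $n$, $\al=\ve_1$ and $\be=(1-\kappa^{2n})^{1/2}\ve_1$. Then $\norm{f}_2=1$, and the feasible point $(1-k/n)\G$ has cost $1-k/n$. As $\kappa\uparrow1$ we have $\G\to\I$. Any limit point $\Q$ of optimal $r$-certificates from Lemma~\ref{lem:lower} satisfies $\Q\ge\diag(\Q(2,2),\dots,\Q(n,n),\Q(1,1))$. The two sides have the same trace, so they are equal and $\Q$ is scalar. Since $\I-\Q$ is singular, $\Q=\I$. Thus $E_r(f)\to1$.

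\subsection{An Approximation Scheme}

We next dispense with the extra states. The relaxation only guarantees that the $(k+1)$th largest eigenvalue of $\I-\G^{-1}\Q$ is at most $k/(k+1)$. A bounded search can drive it close to zero.

\begin{theorem}\label{thm:scheme}
For $0<\epsilon\le1/2$, a WFA with $k$ states and $\norm{f-\hat f}_2^2\le(1+\epsilon)E_k(f)$ can be computed in time $(1/\epsilon)^{O(k^2/\epsilon^2)}\poly(|A|)$.
\end{theorem}
\begin{proof}
After a change of basis over $\Rat$ we may assume $\I\le\G\le4\I$. Put $\gamma=\epsilon/8$. Theorem~\ref{thm:sdp} determines $E_k(f)$ within a factor $2(k+1)$. By trying $O(\gamma^{-1}\log(2k))$ values and keeping the cheapest certificate found, we may assume that we know $\tau$ with $E_k(f)\le\tau\le(1+\gamma)E_k(f)$. Consider the compact convex set
\[
\mathcal C=\{\mP\ge0:\ \G-\mP\text{ is superharmonic with cost at most }\tau\}.
\]
It contains $\mP^\star=\G-\Q^\star$, which satisfies $\rank(\mP^\star)\le k$ and $0\le\mP^\star\le4\I$. It also contains a ball of radius $2^{-\poly(|A|)}$ about $\G-t\mR$, for a suitable small $t>0$.

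Call $\mP\in\mathcal C$ \emph{good} if at most $k$ of its eigenvalues exceed $\gamma$. In that case $\Q=(\G-\mP)/(1-\gamma)$ is a $k$-certificate, because
\[
\G-\Q=\frac{\mP-\gamma\G}{1-\gamma}\le\frac{\mP-\gamma\I}{1-\gamma}.
\]
Theorem~\ref{thm:round} then gives squared error at most $\frac{(1+\gamma)^2}{1-\gamma}E_k(f)\le(1+\epsilon)E_k(f)$. So it is enough to find a good matrix.

We explore a tree whose nodes are symmetric matrices, with root $0$. At a node $\X$, compute the point $\mP\in\mathcal C$ nearest to $\X$ in Frobenius norm, and stop if it is good. Otherwise, diagonalizing $\mP-\gamma\I$ by congruence gives a subspace of dimension $k+1$ on whose unit sphere $\vw^\top\mP\vw>\gamma$. Take a $\sqrt{\gamma/8}$-net of this sphere, of size $(1/\gamma)^{O(k)}$. The children of $\X$ are the matrices $\X'=\mP-\frac\gamma2\vw\vw^\top$ for $\vw$ in the net.

The sphere meets the kernel of $\mP^\star$, so some $\vw$ in the net has $\vw^\top\mP^\star\vw\le4\cdot\gamma/8=\gamma/2$. For the corresponding child,
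\[
\normf{\X'-\mP^\star}^2=\normf{\mP-\mP^\star}^2-\gamma\,\vw^\top(\mP-\mP^\star)\vw+\frac{\gamma^2}4\le\normf{\X-\mP^\star}^2-\frac{\gamma^2}4 ,
\]
since projection onto $\mathcal C$ does not increase the distance to $\mP^\star$. At the root the squared distance is at most $16k$.

In finite precision, we compute $\mP\in\mathcal C$ and $\vw$ within $\zeta$ of their exact values, and round $\X'$ within $\zeta$. Along the branch just described, this changes each squared distance by $O(\sqrt k\,\zeta)$. Taking $\zeta$ to be a small constant multiple of $\gamma^2/k$ preserves a decrease of $\gamma^2/8$ and keeps all bit lengths polynomial. Hence a good matrix appears by depth $128k/\gamma^2$. The tree has $(1/\gamma)^{O(k^2/\gamma^2)}$ nodes up to that depth.
\end{proof}

\subsection{Comparison with SVA Truncation}

No guarantee like Theorem~\ref{thm:sdp} holds for SVA truncation, however many extra states it is allowed.

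\begin{proposition}\label{prop:bad}
For every $m\ge1$ there are one-letter functions $f_t$ of rank $m+1$ such that, as $t\downarrow0$, we have $\norm{f_t}_2\to1$, $\sigma_{m+1}\to1$ and $E_1(f_t)\to0$. Moreover, every SVA truncation of $f_t$ with at most $m$ states has squared error at least $1-o(1)$.
\end{proposition}
\begin{proof}
For $1\le i\le m$ let $\rho_i=1-t^i$, and let $\vu_i$ be the unit vector with entries $(1-\rho_i^2)^{1/2}\rho_i^j$, $j\ge0$. Define
\[
f_t(a^j)=1_\emp(a^j)+2\sum_i(1-\rho_i^2)\rho_i^j,\qquad\text{so that}\qquad\mH_{f_t}=\ve_0\ve_0^\top+2\sum_i\vu_i\vu_i^\top .
\]
Then $\norm{f_t-1_\emp}_2\le2\sum_i(1-\rho_i^2)^{1/2}\to0$, and $1_\emp$ has rank one. The Gram matrix of $\ve_0,\vu_1,\dots,\vu_m$ tends to $\I$. So the first $m$ singular values tend to $2$, the last tends to $1$, and the projection of $\ve_0$ onto the first $m$ singular vectors tends to zero. For an SVA truncation, $\hat f(\emp)$ is the top left entry of the truncated singular value decomposition of $\mH_{f_t}$. Hence $\hat f(\emp)\to0$, whereas $f_t(\emp)\to1$.
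\end{proof}

\section{Limits of Efficient Approximate Minimization}\label{sec:hard}

One would like an algorithm that returns $k$ states with squared error $(1+\epsilon)E_k(f)$, in time polynomial in all parameters. We give two separate obstructions.

\subsection{Dependence on the Accuracy}

\begin{theorem}\label{thm:np}
Unless $\mathrm P=\mathrm{NP}$, no algorithm approximates $E_1(f)$ within a factor $1+\epsilon$ in time polynomial in $|A|$ and $1/\epsilon$. Here the alphabet is part of the input.
\end{theorem}
\begin{proof}
Take a graph with $m$ vertices and clique number $\omega\ge2$, and let $\Sigma$ be its vertex set. Put $f(uuvv)=1$ for each ordered pair of adjacent vertices, and $f=0$ elsewhere. A non-zero square-summable function of rank one is a multiple of $g_\vz(x)=\prod_i\vz(x_i)$ for some $\vz$ with $t=\norm{\vz}_2^2<1$. It satisfies $\norm{g_\vz}_2^2=1/(1-t)$. By the theorem of \citet{MS}, the maximum of $\langle f,g_\vz\rangle=\sum_{u\sim v}\vz(u)^2\vz(v)^2$ for fixed $t$ is $t^2(1-1/\omega)$. Therefore
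\[
E_1(f)=\norm{f}_2^2-\max_{0\le t<1}(1-t)t^4\Bigl(1-\frac1\omega\Bigr)^2=\norm{f}_2^2-\frac{4^4}{5^5}\Bigl(1-\frac1\omega\Bigr)^2 .
\]
Since $\norm{f}_2^2\le m^2$, an approximation with $\epsilon$ a small constant multiple of $m^{-4}$ determines $\omega$.
\end{proof}

\subsection{Dependence on the Number of States}

For a $d$-regular graph on $m$ vertices, let $\W$ be the adjacency matrix divided by $d$. Write $w(S,S')=\mathbf 1_S^\top\W\mathbf 1_{S'}$. The \emph{Small-Set Expansion Hypothesis} of \citet{RS} states that for every $\eta>0$ there is $\delta>0$ such that, with $s=\delta m$, it is NP-hard to distinguish the following cases:
\begin{itemize}
\item[(Y)] some set $S$ of $s$ vertices has $w(S,S)\ge(1-\eta)s$;
\item[(N)] every set $S$ of $s$ vertices has $w(S,S)\le\eta s$.
\end{itemize}

\begin{theorem}\label{thm:sse}
Assume this hypothesis and $\mathrm P\ne\mathrm{NP}$. For every $C\ge1$ there is $\theta>0$ such that no polynomial-time algorithm, given $k$ and a WFA over $\{0,1\}$, always returns a WFA with at most $(1+\theta)k$ states and squared error at most $CE_k(f)$.
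\end{theorem}

Thus Theorem~\ref{thm:scheme} cannot be made polynomial in $k$, and any ratio replacing the one in Theorem~\ref{thm:sdp} must be unbounded as $r/k\to1$. The reduction uses an automaton that spells out a random walk, with a long chain of states for each vertex. Saving many states amounts to deleting a set of vertices, and the error is governed by the probability that the walk hits this set.

\begin{proof}
Put $J=\lceil2C\rceil$, fix $\eta<1/(16J)$, and take $\delta$ from the hypothesis. We may assume $s\ge2$.

\emph{The automaton.} Choose $\kappa\in\Rat$ with $\gamma=1-d\kappa^2\in[\eta,2\eta]$. Give the vertices distinct binary codes $c_u$ of length $\ell=\lceil\log_2m\rceil$. Set
\[
B=m(\ell+1)+(m+1)2^\ell,\qquad N=4B,\qquad k=(m-s)N+B,\qquad r=k+sN/4 .
\]
Since $k\le mN$, we have $r\ge(1+\delta/4)k$. We take $\theta=\delta/4$. Let $b_u=c_u0^{N-1}1c_u$. Define $f(b_{u_0}\cdots b_{u_t})=\sqrt\gamma\,\kappa^t$ for each walk $u_0,\dots,u_t$ in the graph, and $f=0$ elsewhere.

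Write $x\cdot h$ for the function that maps $xy$ to $h(y)$ and vanishes outside $x\sstar$. Put $h_u=L_{b_u}f$ and $g_{u,j}=(0^j1c_u)\cdot h_u$ for $0\le j<N$. Then
\[
f=\sum_vc_v\cdot g_{v,N-1},\qquad h_u=\sqrt\gamma\,1_\emp+\kappa\sum_{v\sim u}c_v\cdot g_{v,N-1},\qquad\norm{h_u}_2^2=\sum_{t\ge0}\gamma(1-\gamma)^t=1 .
\]
The $mN$ functions $g_{u,j}$ have disjoint supports, so they are orthonormal. Up to scalars, $f$ has at most $B$ other non-zero residuals: the functions $y\cdot h_u$ with $y$ a suffix of $c_u$, and the residuals of $f$ and the $h_u$ by strings shorter than $\ell$. This list gives a WFA over $\Rat$ of polynomial size for $f/\sqrt\gamma$. The scalar does not affect approximation ratios.

\emph{Case (Y).} Let $g$ be the restriction of $f$ to walks avoiding $S$. The same count of residuals gives $\rank(g)\le k$. A walk meeting $S$ either starts in $S$ or enters it at some step. Since $w(S^c,S)\le\eta s$, at most $d^t(s+t\eta s)$ walks with $t$ steps meet $S$. Hence
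\[
E_k(f)\le\norm{f-g}_2^2\le\sum_{t\ge0}\gamma(1-\gamma)^t(s+t\eta s)\le s+\eta s/\gamma\le2s .
\]

\emph{Case (N).} We first note that
\begin{equation}\label{eq:expand}
\vy^\top\W\vp\le6J\eta s\qquad\text{whenever }\vy,\vp\in[0,1]^m,\ \norm{\vy}_1\le s,\ \norm{\vp}_1\le Js .
\end{equation}
Indeed, a random $s$-subset of a set of between $s$ and $2s$ vertices contains any given pair of them with probability at least $1/6$. So $w(S,S')\le6\eta s$ whenever $|S|,|S'|\le s$. Now \eqref{eq:expand} follows by passing to extreme points and splitting the support of $\vp$ into $J$ parts.

Suppose that $\rank(g)\le r$ and $\norm{f-g}_2^2\le Js$. Let $\Pi$ be as in Lemma~\ref{lem:prefix}, and put $\vp(u)=\norm{\Pi g_{u,N-1}}_2^2$. Applying that lemma with $X=\{c_v\}_v$ to $f$ and to $h_u$, and with $X=\{0^{N-1-j}\}$ to $g_{u,N-1}$, gives
\[
\norm{\vp}_1\le Js,\qquad\norm{\Pi h_u}_2^2\ge(1-\gamma)(\W\vp)(u),\qquad\norm{\Pi g_{u,j}}_2^2\le\vp(u).
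\]
Let $\Q$ be the matrix of the quadratic form $\norm{\Pi\,\cdot\,}_2^2$ on $\mathcal V=\operatorname{span}\{g_{u,j}\}$, in the basis $(g_{u,j})$. Let $\La$ be diagonal, with entry $(1-\gamma)(\W\vp)(u)$ in position $(u,j)$. Apply Lemma~\ref{lem:prefix} to an arbitrary element of $\mathcal V$, with $X=\{0^j1c_u\}_{u,j}$. Together with the inequalities above and the fact that $\W$ is doubly stochastic, this gives
\[
\Q\ge\La,\qquad\Tr(\Q-\La)\le N\gamma\norm{\vp}_1\le2NJ\eta s .
\]

The projection $\Pi$ is the identity on a subspace of $\mathcal V$ of dimension at least $mN-r\ge sN/2$. Let $\mO$ be the matrix of the orthogonal projection onto such a subspace of dimension exactly $sN/2$. Let $\vy(u)$ be the average over $j$ of its diagonal entries in positions $(u,j)$. Then $\vy\in[0,1]^m$ and $\norm{\vy}_1=s/2$. By \eqref{eq:expand},
\[
\frac{sN}2=\Tr(\mO\Q)\le\Tr(\mO\La)+\Tr(\Q-\La)\le N\vy^\top\W\vp+2NJ\eta s\le8NJ\eta s .
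\]
This contradicts $\eta<1/(16J)$.

An algorithm as in the statement would therefore have squared error at most $Js$ in case (Y) and more than $Js$ in case (N). The error of its output can be computed exactly from a Gramian, so it would distinguish the two cases.
\end{proof}

\section{Related Work}\label{sec:related}

The problem, the Gramians and the bound \eqref{eq:tail} come from \citet[Theorem 7.1]{BPP}. For one letter, \citet{BLPPR} and \citet{LBPR} compute optimal spectral-norm approximations using the theorem of \citet{AAK}. \citet{LPR} set up a framework for larger alphabets and leave the construction of an approximant open. Our results concern the original $\ell^2$ problem and do not settle their spectral-norm question.

In the one-letter case there is a large literature on the $\ell^2$ problem itself. \citet{BS} identify the optimal error with an approximation number of a Hankel operator from $H^\infty$ to $H^2$, and \citet{BCQ} use this to obtain lower bounds. Characterizations by linear matrix inequalities with a rank constraint are also known for linear systems \citep{Gri}, so Lemma~\ref{lem:lower} is in a familiar spirit. What our algorithms need is the converse for indefinite $\G-\Q$, over any alphabet. Existing methods seek stationary points \citep{GAB} or solve systems of polynomial equations for the global optimum \citep{HMC}. We know of no earlier polynomial-time method whose approximation ratio depends only on the number of states.

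For tensors, \citet{CC} compress a matrix product state to bond dimension $r$ with squared error at most $\frac{r+1}{r+1-k}$ times the optimum for bond dimension $k$. They also obtain additive approximations without increasing the bond dimension. Their compression makes one sweep along a finite chain, shrinking singular values as in Frequent Directions \citep{Lib}. In automata terms, it treats strings of one fixed length and bounds the number of states in each layer separately. Here strings have unbounded length, the same transitions are used at every position, and the total number of states is bounded. We arrive at the same ratio by a different argument.

Several of our techniques are borrowed. Finding a definite invariant subspace as a fixed point of a linear fractional map is the approach of \citet{Kre} to Pontryagin's theorem. Fixed-point arguments of this type were applied to Hankel approximation by \citet{TV}, and to several operators by \citet{Pop}. Lemma~\ref{lem:fixed} combines continuation by Taylor steps \citep{Chu} with Eisenstein's classical argument on denominators. The potential in Theorem~\ref{thm:scheme} is that of the perceptron analysis. Reductions from the Motzkin--Straus theorem are standard for tensor problems \citep{HL}.

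\section{Conclusion and Future Work}\label{sec:conclusion}

The optimal $\ell^2$ error of approximate minimization is the least cost of a certificate, and every certificate can be converted efficiently into an automaton. As a result, the optimum can be matched within any fixed factor $1+\epsilon$ in polynomial time, provided that either $k$ is fixed or $O(k/\epsilon)$ states are allowed. Under the Small-Set Expansion Hypothesis, no constant factor is achievable when $k$ is part of the input and no extra states are allowed.

We have not determined the best polynomial-time ratio in that last regime. Our upper bound is $(1+\epsilon)(k+1)$, and the relaxation \eqref{eq:sdp} cannot certify a ratio below $k+1$. Our lower bound only excludes constants, and it is conditional. Both hardness proofs also use more than one letter, so a scheme polynomial in $k$ may still exist for one-letter automata.

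\end{document}
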